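\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\bn}{\mathbf n}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[Generalized elastic transmission eigenfunctions]{Vanishing of generalized elastic transmission eigenfunctions at corners, edges and Lipschitz singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized elastic transmission eigenfunctions are known to vanish at corners and edges if they are H\"older continuous or have a Fourier extension property. We show that neither hypothesis is needed. Every $H^1$ eigenfunction vanishes there at a power rate, and we find the optimal rate when the boundary parameter is nonzero. We also show that a H\"older continuous eigenfunction vanishes at every point near which a Lipschitz boundary fails to be $C^{1,\alpha}$. The common strengthening of these two results is false: an $H^1$ eigenfunction can blow up at a conical point. As an application, convex polygons and polyhedra whose angles avoid an explicit countable set are determined by one far-field measurement, with no non-vanishing assumption on the total field.
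\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $n\in\{2,3\}$, $\mu>0$ and $n\lambda+2\mu>0$. We write
\[
\cL u=\mu\Delta u+(\lambda+\mu)\nabla\dv u,\qquad
T_\nu u=\lambda(\dv u)\nu+\mu(\nabla u+\nabla u^\top)\nu,
\]
and $\kappa=(\lambda+3\mu)/(\lambda+\mu)>1$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with connected exterior and outer normal $\nu$. Let $V\in L^\infty(\Omega)$, $q=1+V$, $\eta\in L^\infty(\p\Omega)$ and $\omega>0$. An entire solution $u^i$ of $(\cL+\omega^2)u^i=0$ generates a total field $u$ with
\begin{equation}\label{scat}
\begin{gathered}
(\cL+\omega^2q)u^-=0\ \text{ in }\Omega,\qquad (\cL+\omega^2)u^+=0\ \text{ in }\R^n\setminus\overline\Omega,\\
u^-=u^+,\qquad T_\nu u^-=T_\nu u^++\eta u^+\ \text{ on }\p\Omega,
\end{gathered}
\end{equation}
where $u^+-u^i$ satisfies the Kupradze radiation condition. If the far-field pattern vanishes, then $u^+=u^i$ by Rellich's lemma, and $(u^i,u^-)$ is a pair of transmission eigenfunctions. The behaviour of such pairs at singular boundary points therefore restricts invisibility and leads to uniqueness in shape recovery.

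In acoustics this subject began with \cite{BPS,BL}. For the Lam\'e system, Bl{\aa}sten and Lin \cite{BLin} proved vanishing at corners and edges for $\eta=0$ and H\"older continuous eigenfunctions. Diao, Liu and Sun \cite[Theorems 2.1, 2.3, 3.1, 3.4]{DLS} treated $\eta\ne0$. In the notation of \eqref{tep} below, they assume that $qw\in C^\alpha$, and that $v$ either is $C^\alpha$ or has Herglotz approximations with controlled kernels. At edges they also assume that $v-w\in C^{1,\alpha}$ and that $\eta$ is constant in the edge direction. Regularity criteria of this kind remain in the later acoustic work \cite{DFL1}. Related elastic results concern inhomogeneous backgrounds \cite{DGT} and points of high curvature \cite{DFL2}. For acoustic $L^2$ eigenfunctions with $\eta=0$, Bl{\aa}sten and Pohjola \cite{BP} weakened the smoothness assumptions at convex corners and proved that localization can occur at non-convex ones.

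For scalar equations, free boundary methods show that a non-scattering Lipschitz medium is regular wherever the incident wave is non-degenerate \cite{CV,SS,KSS1}. The closest elastic result is due to Kow, Salo and Shahgholian \cite{KSS2}. For a density contrast, they prove that piecewise $C^1$ corners and edges scatter every wave with $u^i(x_0)\neq0$ or $\nabla u^i(x_0)\ne0$. They leave open Lipschitz boundaries and higher orders of vanishing. They also allow variable anisotropic moduli, which we do not consider. Right-angled corners were treated by Xiang and Hu \cite{XH}.

\subsection{Mathematical setup and summary of the main findings}

Let $\Gamma\subset\p\Omega$ be relatively open. As in \cite{DLS}, a pair of \emph{generalized elastic transmission eigenfunctions} is a nontrivial solution $v,w\in H^1(\Omega)^n$ of
\begin{equation}\label{tep}
\begin{cases}
(\cL+\omega^2)v=0,\quad(\cL+\omega^2q)w=0&\text{in }\Omega,\\
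w=v,\quad T_\nu w=T_\nu v+\eta v&\text{on }\Gamma.
\end{cases}
\end{equation}
(The operator is printed with $\lambda\Delta$ in \cite{DLS}, but the traction and wave numbers there are those of $\cL$.) Fix $\alpha\in(0,1)$. At a point $x_0\in\Gamma$ we consider two conditions on the coefficients:
\begin{itemize}
\item[$(A_1)$] $\eta$ is $C^\alpha$ near $x_0$ and $\eta(x_0)\ne0$;
\item[$(A_2)$] $\eta=0$ near $x_0$, $V$ is $C^\alpha$ on $\overline\Omega$ near $x_0$, and $V(x_0)\ne0$.
\end{itemize}
The index $m\in\{1,2\}$ always refers to $(A_m)$. Under either condition we prove the following.
\begin{enumerate}
\item At a corner or straight edge of any angle other than $\pi$, every solution of \eqref{tep} has mean size $O(r^\gamma)$ on $B_r(x_0)\cap\Omega$, with $\gamma>0$ (Theorem \ref{edge}). For $m=1$, a bound $|\eta|\ge c>0$ suffices, and we find the supremum of the valid rates $\gamma$ (Theorem \ref{sharp}(a)).
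\item If $v$ is $C^\alpha$ near $x_0$, then either $v(x_0)=0$ or $\p\Omega$ is $C^{1,\alpha}$ near $x_0$ (Theorem \ref{lip}). Nothing is assumed about the shape of the singularity.
\item One would like every $H^1$ eigenfunction to vanish at every singular point. This is false in $\R^3$, already for constant coefficients and a circular cone (Theorem \ref{sharp}(b)).
\item Outside an explicit countable set of angles, corners and edges scatter every incident wave, and one measurement determines a convex polytope (Theorems \ref{scatter} and \ref{unique}).
\end{enumerate}
Our examples have $\Gamma\neq\p\Omega$, as \eqref{tep} permits. We do not decide whether $H^1$ regularity suffices at convex vertices in $\R^3$, or what happens in (4) at the exceptional angles.

All arguments are local and start from one identity. Let $B$ be a ball with $B\cap\p\Omega\subset\Gamma$, let $\sigma$ be surface measure on $\p\Omega$, and extend $U=w-v$ by zero. Then $U\in H^1(B)^n$ and
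\begin{equation}\label{main}
\cL U=f-\eta v\,\sigma\ \text{ in }B,\qquad f=-\omega^2(qU+Vv)1_\Omega .
\end{equation}
For (1), we approximate $U$ by Kondrat'ev singular functions of $\cL^m$. Their coefficients are continuous along the edge, and $v\in H^1$ forces them to vanish almost everywhere. For (2), we take the divergence and curl of \eqref{main}. This reduces the system to a scalar free boundary problem, which we treat by a hodograph transform.

Section \ref{s2} deals with corners and edges, Section \ref{s3} with Lipschitz singularities, and Section \ref{s4} with the inverse problem.

\section{Vanishing near corners and edges without regularity criteria}\label{s2}

Let $W\subset\R^2$ be a sector with vertex $0$ and angle $\theta\in(0,2\pi)\setminus\{\pi\}$. Put $D=W\times\R^{n-2}$, and call $\{0\}\times\R^{n-2}$ its edge. We call $x_0$ an \emph{edge point of angle $\theta$} if, after a rigid motion, $x_0=0$ and $\Omega$ coincides with $D$ near $0$. For $n=2$ this is a corner. For $x$ on the edge, set
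\[
D_r(x)=D\cap B_r(x),\qquad [u]_{x,r}^2=r^{-n}\int_{D_r(x)}|u|^2,\qquad
\{u\}_{x,r}^2=r^{1-n}\int_{\p D\cap B_r(x)}|u|^2.
\]
We omit $x$ when it is fixed. The letter $I$ denotes a short compact edge segment centred at $0$. For $n=2$ we put $I=\{0\}$, and ``almost every $x\in I$'' means $x=0$.

We often use the standard Campanato iteration. If a quantity $e(r)$ of the above type satisfies
\begin{equation}\label{iter}
e(tr)\le\big(Ct^\gamma+C_t\,o(1)\big)e(r)+C_tr^\beta\qquad(r\to0)
\end{equation}
for every small $t$, and $\beta<\gamma$, then $e(r)=O(r^\beta)$.

We first recall Kondrat'ev's theory. Let $K\subset\R^d$ be a sector ($d=2$) or a circular cone ($d=3$), and let $\rho$ be the distance to its vertex. If $d=2$ and $n=3$, fields on $K$ have three components and do not depend on $x_3$. Let $X^l_s$ be the space with norm $\sum_{|a|\le l}\|\rho^{|a|-s-d/2}\p^au\|_{L^2(K)}$.

A \emph{power function of degree $\tau\in\mathbb C$} is a finite sum $\rho^\tau\sum_k(\log\rho)^k\Phi_k$ with smooth angular factors $\Phi_k$. It is a \emph{singular function} if it solves $\cL^mu=0$ with zero Dirichlet data, meaning that its derivatives of order less than $m$ vanish on $\p K\setminus\{0\}$. The degrees of nonzero singular functions are the \emph{exponents} of $\cL^m$. A real number is \emph{regular} if it is not the real part of an exponent.

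\begin{lem}[{\cite{Ko}, \cite[Chapter 6]{KMR1}}]\label{kon}
\begin{enumerate}
\item[(a)] The singular functions with $\re\tau$ in a bounded interval span a finite-dimensional space.
\item[(b)] If $s$ is regular and $l\ge0$, then $\cL^m$ together with the Dirichlet trace is an isomorphism from $X^{l+2m}_s$ onto the product of $X^l_{s-2m}$ and the trace space.
\item[(c)] Let $u\in X^{2m}_s$ have bounded support and zero Dirichlet data, and let $\cL^mu\in X^0_{s'-2m}$ with $s'>s$ regular. Then $u=P+R$, where $R\in X^{2m}_{s'}$ and $P$ is a sum of singular functions with $s<\re\tau<s'$. Both are bounded by the given norms of $u$ and $\cL^mu$.
\item[(d)] The equation $\cL u=0$, with a power function of degree $\tau$ as Dirichlet datum, has a solution that is a power function of degree $\tau$.
\end{enumerate}
\end{lem}

For $K=W$, let $a_m$ and $b_m$ be the least real parts of exponents of $\cL^m$ that exceed $m-1$ and $m$, respectively. Put
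\begin{equation}\label{gam}
\gamma_m=\min\{a_m+1,\,b_m\}-m>0 .
\end{equation}
The exponents of $\cL$ are the nonzero roots of
\begin{equation}\label{exp}
\kappa\sin(\tau\theta)=\pm\tau\sin\theta,\qquad\text{and, if $n=3$, also of}\quad\sin(\tau\theta)=0;
\end{equation}
see \cite[Chapter 3]{KMR2}. None has real part $1$. Indeed, for $\tau=1+it$ the real part of the first equation gives $\kappa\cosh(t\theta)=\pm1$.

Let $\cP_m$ be the span of the singular functions with $m-1<\re\tau\le m$, viewed as functions on $D$ and extended by zero. This space is invariant under dilations. We give it the norms $|P|_r=[\nabla^mP]_{0,r}$.

\begin{lem}\label{frozen}
Let $s<a_m$ and $\gamma<\gamma_m$. Suppose that $H\in H^m(B_1)^n$ vanishes outside $D$ and $\cL^mH=0$ in $D_1$. Then there is $P\in\cP_m$ such that, for $0<t\le1$,
\[
[H]_t\le Ct^s[\nabla^mH]_1,\qquad[\nabla^m(H-P)]_t\le Ct^\gamma[\nabla^mH]_1 .
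\]
\end{lem}

\begin{proof}
Normalize $[\nabla^mH]_1=1$. Increasing $\gamma$ and $s$, we may assume $m<m+\gamma\le s+1$. We take $n=3$; for $n=2$ omit all terms involving $x_3$.

Difference quotients and Caccioppoli's inequality bound each $\p_3^jH$ in $H^m$ on smaller balls. Poincar\'e's inequality on circles about the edge then bounds $\rho^{|a|-m}\p^a\p_3^jH$ in $L^2$ for $|a|\le m$. Local elliptic estimates on balls of radius comparable to $\rho$ extend this, inside $D$, to all $a$. By Sobolev embedding in $x_3$, the slices $\p_3^jH(\cdot,x_3)$ are bounded in $X^{2m}_{m-1}$ near the vertex, uniformly for $|x_3|\le1/2$.

Suppose that all slices are bounded in $X^{2m}_{s_0}$ near the vertex. Each term of $\cL^m$ containing $\p_3$ has order at most $2m-1$ in $(x_1,x_2)$. Hence the slices, after a cutoff, solve the planar equation with right sides bounded in $X^0_{s_0+1-2m}$. Finitely many applications of Lemma \ref{kon}(c) bound all slices in $X^{2m}_s$, since no exponent is crossed. This proves the first estimate.

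One more application gives $H(\cdot,0)=P+R$ near the vertex, with $P\in\cP_m$ and $R\in X^{2m}_{m+\gamma}$ bounded. Also $H(\cdot,x_3)-H(\cdot,0)$ is $O(|x_3|)$ in $X^{2m}_s$. On $D_t$, the derivatives of $H-P$ of order $m$ in $(x_1,x_2)$ therefore have mean size $O(t^\gamma+t^{s+1-m})$. Those containing $\p_3$ have mean size $O(t^{s+1-m})$.
\end{proof}

\begin{lem}\label{rigid}
If $P\in\cP_1$ and $\cL P=0$ in $B_1$, then $P=0$. If $P\in\cP_2$ and $\cL P$ is constant in $D_1$, then $P=0$.
\end{lem}

\begin{proof}
In the first case $P$ is analytic in $B_1$ and vanishes on an open set. In the second, let $\cL P=a$, and let the two faces lie in $\{\ell_\pm=0\}$ with $\ell_\pm$ linear. By ellipticity there are vectors $c_\pm$ with $\cL(\ell_\pm^2c_\pm)=a$. The solution $P-\ell_\pm^2c_\pm$ has zero Cauchy data on a face, so it vanishes in $D_1$. Thus $\ell_+^2c_+=\ell_-^2c_-$. Since $\theta\ne\pi$, this gives $c_\pm=0$.
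\end{proof}

Let $U\in H^m$ near $I$ vanish outside $D$. Its \emph{replacement} in $D_r(x)$ is the solution $H$ of $\cL^mH=0$ with $U-H\in H^m_0(D_r(x))^n$.

\begin{lem}\label{expand}
Suppose that $[\nabla^m(U-H)]_{x,r}\le Cr^\beta$ for all $x\in I$ and small $r$, where $\beta<\gamma_m$ and $m+\beta$ is regular. Then there is a continuous map $I\ni x\mapsto P_x\in\cP_m$ such that
\[
[\nabla^m(U-P_x)]_{x,r}\le Cr^\beta,
\]
and $P_x$ contains only degrees with $\re\tau<m+\beta$.
\end{lem}

\begin{proof}
Let $e(r)=\min_{P\in\cP_m}[\nabla^m(U-P)]_{x,r}$. Lemma \ref{frozen}, applied to $H$ minus the minimizer, gives \eqref{iter}. Hence $e(r)\le Cr^\beta$. The minimizers $P_k$ at $r_k=2^{-k}$ then satisfy $|P_{k+1}-P_k|_{r_k}\le Cr_k^\beta$.

Split $\cP_m=\cP^-\oplus\cP^+$ according to the sign of $\re\tau-m-\beta$. The projections commute with dilations, so they are uniformly bounded in the norms $|\cdot|_r$. For some $\eps>0$ and all $r\le R$,
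\[
|P|_R\le C(R/r)^{\beta-\eps}|P|_r\ \text{ on }\cP^-,\qquad
|P|_r\le C(r/R)^{\beta+\eps}|P|_R\ \text{ on }\cP^+.
\]
Summing geometric series shows that $P_k^-$ has a limit $P_x$, and that $|P_k^--P_x|_{r_k}+|P_k^+|_{r_k}\le Cr_k^\beta$. This proves the estimate. For $\delta=|x-y|$ the estimate gives $|P_x-P_y|_\delta\le C\delta^\beta$, so $|P_x-P_y|_1\le C\delta^\eps$.
\end{proof}

\begin{lem}\label{h1}
Let $v$ be $H^1$ in $D$ near $I$, and let $\eps>0$. Along some sequence $r\to0$,
\[
r[\nabla v]_{x,r}+r^\eps[v]_{x,r}\to0\quad\text{for almost every }x\in I.
\]
\end{lem}

\begin{proof}
Let $S_r$ be the $r$-neighbourhood of $I$ in $D$. By Fubini's theorem,
\[
\int_Ir^2[\nabla v]_{x,r}^2\le2\int_{S_r}|\nabla v|^2\to0,\qquad
\int_I[v]_{x,r}^2\le2r^{-2}\int_{S_r}|v|^2\le Cr^{-\eps}.
\]
The last step uses $H^1\subset L^p$, $p<\infty$, on planar cross-sections. So both terms tend to zero in $L^2(I)$, and we pass to a subsequence.
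\end{proof}

Finally we need Ne\v cas' inequality \cite[Theorem 4.24]{McL}. On a bounded Lipschitz domain $G$,
\begin{equation}\label{necas}
\|T_\nu Z\|_{L^2(\p G)}\le C\|\cL Z\|_{L^2(G)}\qquad\text{for }Z\in H^1_0(G)^n.
\end{equation}
Green's formula with $\cL Z=\bar u$ gives the dual estimate
\begin{equation}\label{dual}
\|u\|_{L^2(G)}\le C\big(\|u\|_{L^2(\p G)}+\|\cL u\|_{L^2(G)}\big)\qquad\text{for }u\in H^1(G)^n.
\end{equation}

\begin{thm}\label{edge}
Let $v,w\in H^1(\Omega)^n$ solve \eqref{tep}, and let $x_0\in\Gamma$ be an edge point. Assume either that $|\eta|\ge c>0$ almost everywhere near $x_0$ $(m=1)$, or that $(A_2)$ holds $(m=2)$. Then for every $\gamma<\gamma_m$,
\[
\Big(\frac1{|B_r(x_0)\cap\Omega|}\int_{B_r(x_0)\cap\Omega}|v|^2+|w|^2\Big)^{1/2}=O(r^\gamma)\qquad\text{as }r\to0.
\]
\end{thm}

\begin{proof}
The estimates below are uniform for $x\in I$ and small $r$. As $U$ vanishes outside $D$, Poincar\'e's inequality gives $[U]_r\le Cr^m[\nabla^mU]_r$.

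\medskip\noindent\textbf{Case 1: $m=1$.}
Suppose that $[f]_r\le Cr^b$ with $b\ge-1/2$. This holds for $b=-1/2$ because $H^1\subset L^6$. Let $0<\beta<\min\{b+1,\gamma_1\}$. The energy estimate for the replacement gives $[\nabla(U-H)]_r\le Cr[f]_r\le Cr^\beta$, so Lemma \ref{expand} provides $P_x$.

We claim that $P_x=0$. Consider the seminorm
\[
N_r(F)=\sup\big\{r^{1-n}|\langle\cL F,\phi((\cdot-x)/r)\rangle|:\ \phi\in C_c^\infty(B_1)^n,\ \|\phi\|_{C^1}\le1\big\}.
\]
For fields supported in $\overline D$ it is at most $C[\nabla F]_r$. On $\cP_1$ it is at least $c|\cdot|_r$, by Lemma \ref{rigid}, finite dimensionality and scaling. By \eqref{main} and the trace inequality,
\[
|P_x|_r\le Cr^\beta+CN_r(U)\le C\big(r^\beta+\{v\}_r\big)\le C\big(r^\beta+[v]_r+r[\nabla v]_r\big).
\]
No exponent has real part $1$, so $|P|_r\ge cr^{-\eps}|P|_1$ on $\cP_1$ for some $\eps>0$. Lemma \ref{h1} gives $P_x=0$ for almost every $x$, and continuity gives it for all $x\in I$.

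Thus $[\nabla U]_r\le Cr^\beta$. Apply \eqref{necas} in $D_{2r}(x)$ to $U$ times a cutoff. Since $T_\nu U=\eta v$ and $|\eta|\ge c$,
\[
\{v\}_r\le C\big([\nabla U]_{2r}+r[f]_{2r}\big)\le Cr^\beta.
\]
Let $\zeta\in C_c^\infty(B_r(x))$, $0\le\zeta\le1$, equal $1$ on $B_{r/2}(x)$. Let $v_2$ solve $\cL v_2=-\omega^2v$ in $D_r(x)$ with boundary values $\zeta v$. By \eqref{dual}, $[v_2]_r\le C(r^\beta+r^2[v]_r)$. The field $v_1=v-v_2$ solves $\cL v_1=0$ and vanishes on $\p D\cap B_{r/2}(x)$. Lemma \ref{frozen} and Caccioppoli's inequality give $[v_1]_{tr}\le Ct^s[v_1]_r$ for any $s\in(\beta,a_1)$. Hence
\[
[v]_{tr}\le(Ct^s+C_tr^2)[v]_r+C_tr^\beta,
\]
and $[v]_r\le Cr^\beta$ by \eqref{iter}. Now $[f]_r\le Cr^\beta$, so we may repeat the argument with $b=\beta$. Finitely many repetitions reach any $\beta<\gamma_1$.

\medskip\noindent\textbf{Case 2: $m=2$.}
Here $\cL U\in L^2$, so $U\in H^2$ near $I$. Since $V(x_0)\ne0$, \eqref{main} gives $[v]_r\le C[\nabla^2U]_r$. Freezing $V$ at $x$, we have in $D_r(x)$
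\begin{equation}\label{fr}
\cL U=-\omega^2V(x)v+g,\qquad\cL^2U=\omega^4V(x)v+\cL g,
\end{equation}
where $g=-\omega^2(qU+(V-V(x))v)$ satisfies $[g]_r\le Cr^\alpha[\nabla^2U]_r$.

Suppose that $[\nabla^2U]_r\le Cr^b$, as is true for $b=-n/2$. Take $\beta<\min\{b+\alpha,\gamma_2\}$ with $2+\beta$ regular. Test the second equation in \eqref{fr} with $U-H$, and use $\|\nabla^2Z\|_{L^2}\le C\|\cL Z\|_{L^2}$ on $H^2_0$. This gives
\[
[\nabla^2(U-H)]_r\le C([g]_r+r^2[v]_r)\le Cr^\beta,
\]
so Lemma \ref{expand} again provides $P_x$. By Lemma \ref{rigid}, the first equation in \eqref{fr} and Poincar\'e's inequality,
\[
|P_x|_r\le C\min_{a\in\mathbb C^n}[\cL P_x-a]_r\le Cr^\beta+Cr[\nabla v]_r.
\]
If $P_x\ne0$, then $r^{-\beta}|P_x|_r\to\infty$, so the term $Cr^\beta$ can be absorbed. Moreover $\liminf_{r\to0}|P_x|_r>0$. Indeed, a nonzero component of $r^{-2}P_x(r\,\cdot)$ of degree $\tau$ is $r^{\tau-2}$ times a nonzero $\cP_2$-valued polynomial in $\log r$, and $\re\tau\le2$. Lemma \ref{h1} and continuity now give $P_x=0$ on $I$.

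Thus $b$ may be replaced by $\beta$. After finitely many steps, $[v]_r\le C[\nabla^2U]_r\le Cr^\gamma$. In both cases $w=v+U$ obeys the same bound.
\end{proof}

\begin{thm}\label{sharp}
Let $V$ and $\eta\ne0$ be constants.
\begin{enumerate}
\item[(a)] For each $\theta\ne\pi$ and all sufficiently small $\omega$, there are $\Omega$, $\Gamma$ and a solution of \eqref{tep} such that $0\in\Gamma$ is an edge point of angle $\theta$ and $[v]_{0,r}\ge cr^{\gamma_1}$ for small $r$.
\item[(b)] Let $K=\{x\in\R^3:x_3>t|x|\}$ with $t<0$ close to $0$. Put $\Omega=K\cap B_1$ and $\Gamma=\p K\cap B_1$. For all sufficiently small $\omega$, \eqref{tep} has an $H^1$ solution for which the mean of $|v|$ over $B_r\cap\Omega$ tends to infinity as $r\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K\subset\R^d$ be as in Lemma \ref{kon}. Suppose that $v_0\ne0$ and $U_0$ are power functions of degrees $\tau$ and $\tau+1$, with $\re\tau>1-d/2$, and that
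\[
\cL U_0=\cL v_0=0\ \text{ in }K,\qquad U_0=0,\quad T_\nu U_0=\eta v_0\ \text{ on }\p K.
\]
Choose $s\in(\re\tau,\re\tau+1)$ with $s$ and $s+1$ regular, and a cutoff $\chi$ equal to $1$ on $B_1$. We seek $U=U_0+U_1$ and $v=v_0+v_1$, with $(U_1,v_1)\in X^3_{s+1}\times X^2_s$, such that
\begin{align*}
\cL U_1&=-\omega^2\chi(qU+Vv),& U_1|_{\p K}&=0,\\
\cL v_1&=-\omega^2\chi v,& v_1|_{\p K}&=\eta^{-1}T_\nu U_1.
\end{align*}
For $\omega=0$ this system is triangular, and it is invertible by Lemma \ref{kon}(b). The terms multiplied by $\omega^2$ are continuous affine maps into $X^1_{s-1}$ and $X^0_{s-2}$. A Neumann series therefore solves the system for small $\omega$. On $K\cap B_1$ we have $v\in H^1$ and $U\in H^2$, so $(v,v+U)$ solves \eqref{tep}. Since $s>\re\tau$, the mean of $|v|$ over $K\cap B_r$ is at least $cr^{\re\tau}$ for small $r$.

There are two ways to choose $(U_0,v_0)$. We may take $U_0=0$ and $v_0$ a singular function. Or we may take $U_0$ a nonzero singular function and obtain $v_0$ from Lemma \ref{kon}(d); then $v_0\ne0$, because $T_\nu U_0\neq0$ by Holmgren's theorem. For $K=W$ these choices realize $\re\tau=a_1$ and $\re\tau=b_1-1$. This proves (a), where for $n=3$ we take $\Omega=(W\cap B_1)\times(-1,1)$.

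For (b) it suffices to find an exponent $k\in(1/2,1)$ of $\cL$ in $K$. If $\phi$ and $\psi$ are harmonic, then $U_0=x_3\nabla\psi-\kappa\psi e_3+\nabla\phi$ solves $\cL U_0=0$. With the Legendre functions $\mathsf P_k$, take
\[
\psi=\mathsf P_k'(t)\,\rho^k\mathsf P_k(x_3/\rho),\qquad
\phi=-t\,\mathsf P_{k-1}'(t)\,\rho^{k+1}\mathsf P_{k+1}(x_3/\rho).
\]
We have $\p_3(\rho^k\mathsf P_k)=k\rho^{k-1}\mathsf P_{k-1}$ and $\p_i(\rho^k\mathsf P_k)=-x_i\rho^{k-2}\mathsf P'_{k-1}$ for $i=1,2$. Hence $U_0=\rho^kF(k,t)e_3$ on $\p K$, where
\[
F(k,t)=\mathsf P_k'(t)\big(kt\mathsf P_{k-1}(t)-\kappa\mathsf P_k(t)\big)-(k+1)t\,\mathsf P_k(t)\mathsf P_{k-1}'(t).
\]
Now $F(1,t)=(1-\kappa)t$ and $F(k,0)=-\kappa\pi^{-1}\sin\pi k$. The implicit function theorem gives a root $k=1+(1-\kappa^{-1})t+O(t^2)$, which lies in $(1/2,1)$ for small $t<0$. Finally $U_0\ne0$, since it tends to $(1-\kappa)x_3e_3$ as $t\to0$.
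\end{proof}

\section{Vanishing near arbitrary Lipschitz singularities}\label{s3}

Choose coordinates so that $\Omega=\{x_n>\psi(x')\}$ near $0$, with $\psi$ Lipschitz and $\psi(0)=0$. Let $\Omega^e$ be the exterior of $\Omega$, and let $\bn=-\nu$, so that $\bn\cdot e_n\ge c>0$ near $0$. Put $\sigma_1=\sigma$ and $\sigma_2=1_\Omega\,dx$.

In the next three lemmas, $U$ is a real $H^1$ field that satisfies, near $0$,
\begin{equation}\label{fb}
U=0\ \text{ in }\Omega^e,\qquad\cL U=g\sigma_m+g_0,\qquad g\in C^\alpha(\R^n;\R^n),\quad g(0)\ne0.
\end{equation}
Here $g_0\in L^\infty$ if $m=1$, and $g_0=0$ if $m=2$. Let $G$ be the fundamental solution of $\Delta$, and let $\chi\geq0$ be a cutoff with small support, equal to $1$ near $0$. Define the scalar single layer potential
\[
S=G*(\chi\vartheta\sigma),\qquad\vartheta=1\ \text{ if }m=1,\qquad\vartheta=\bn\cdot e_n\ \text{ if }m=2.
\]

\begin{lem}\label{reduce}
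There is $E\in C^{1,\alpha}(\R^n)$ with $S=E$ in $\Omega^e$ near $0$.
\end{lem}

\begin{proof}
Let $Z=G*(\chi\cL U)$. Since $\dv\cL=(\lambda+2\mu)\Delta\dv$ and $\curl\cL=\mu\Delta\curl$, both $\dv Z-(\lambda+2\mu)\dv U$ and $\curl Z-\mu\curl U$ are harmonic near $0$. So in $\Omega^e$ near $0$, $\dv Z$ and $\curl Z$ are restrictions of smooth functions.

Put $b(\xi,a)=(\xi\cdot a,\xi\wedge a)$, so that $|b(\xi,a)|=|\xi||a|$ for real vectors. Put $\cK=\p_n^{m-1}\nabla G$. Since $G*(\chi g_0)\in C^{1,\alpha}$, the function
\[
F(x)=\int b\big(\cK(x-y),g(y)\big)\chi(y)\,d\sigma_m(y)
\]
is $C^\alpha$ in $\Omega^e$ near $0$. We show that the same holds for $J=\cK*(\chi\sigma_m)$. For $x,z\in\Omega^e$ near $0$, bilinearity gives
\[
|g(x)|\,|J(x)-J(z)|\le|F(x)-F(z)|+C\int|\cK(x-y)-\cK(z-y)|\,|y-x|^\alpha\chi\,d\sigma_m(y).
\]
The kernel $\cK$ is homogeneous of degree $-d$, where $d=n+m-2$, and $\sigma_m(B_r(x))\le Cr^d$. Let $\delta=|x-z|$, and suppose first that $\operatorname{dist}(z,\Omega)\ge c\delta$. For $|y-x|>2\delta$ the integrand is at most $C\delta|y-x|^{\alpha-d-1}$. For $|y-x|\le2\delta$ it is at most $C|y-x|^{\alpha-d}$. Both regions contribute $O(\delta^\alpha)$, so $|J(x)-J(z)|\le C\delta^\alpha$. For a general pair, compare both points with $x-\delta e_n$, whose distance from $\Omega$ is at least $c\delta$.

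If $m=1$, then $J=\nabla S$. If $m=2$, then $\p_n(\chi1_\Omega)=\chi\vartheta\sigma+1_\Omega\p_n\chi$, so $J-\nabla S$ is smooth near $0$. Whitney's extension theorem completes the proof.
\end{proof}

The function $S-E$ solves a scalar one-phase problem, but its Laplacian need not be bounded in $\Omega$. We therefore do not appeal to the viscosity theory originating in \cite{Caf}. We use the partial hodograph transform of \cite{KN} in a weak form. With $k=3-m$, define
\[
A(p)=\Big(\frac{kp'}{p_n^{k-1}},\ 1-\frac{1+|p'|^2}{p_n^k}\Big),\qquad p=(p',p_n),\quad p_n>0.
\]
For $k=1,2$, differentiation gives
\begin{equation}\label{mono}
\xi\cdot DA(p)\xi=kp_n^{1-k}\big(|\xi'-p'\xi_n/p_n|^2+\xi_n^2/p_n^2\big).
\end{equation}

\begin{lem}\label{hodo}
There is a Lipschitz function $\varphi$, defined near $0$ in $\{y_n\ge0\}$, with $\varphi(y',0)=\psi(y')$ and $\p_n\varphi\ge c>0$, such that
\begin{equation}\label{weak}
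\Big|\int_{B_r^+}A(\nabla\varphi)\cdot\nabla\xi\,dy\Big|\le Cr^\alpha\int_{B_r^+}|\nabla\xi|\,dy.
\end{equation}
This holds for all small half-balls $B_r^+$ centred on $\{y_n=0\}$ near $0$, and all $\xi\in H^1(B_r^+)$ vanishing on the spherical part of the boundary.
\end{lem}

\begin{proof}
The function $u=S-E$ is continuous, is $C^1$ in $\Omega$, and vanishes on $\p\Omega$ near $0$. The nontangential maximal function of $\nabla S$ is in $L^2(\p\Omega)$, and $\nabla S$ jumps by $\chi\vartheta\bn$ across $\p\Omega$ \cite{Ver}. Hence, near $0$, its nontangential limit from $\Omega$ is $\vartheta\bn+\nabla E$ almost everywhere.

By Dahlberg's theorem \cite{Dah}, a harmonic function with $L^2$ maximal function is the Poisson integral of its boundary values. The part of this integral coming from outside a fixed neighbourhood of $0$ tends to zero at $0$. Applying this to $\nabla S$, and using the continuity of $\nabla E$, we obtain
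\[
|\nabla u|\le2,\qquad\p_nu\ge c>0\qquad\text{in $\Omega$ near }0.
\]
So $x\mapsto y=(x',u(x))$ is bi-Lipschitz near $0$. Write its inverse as $(y',\varphi(y))$. Then $\nabla u=(-p',1)/p_n$ with $p=\nabla\varphi$.

Let $z\in\p\Omega$ correspond to the centre of $B_r^+$. The field $h=\nabla S-\nabla E(z)$ is the gradient of a harmonic function in $\Omega$, and $h=\nabla u+O(|x-z|^\alpha)$. Put
\[
Y(h)=2h_nh-|h|^2e_n-e_n\ \text{ if }m=1,\qquad Y(h)=h-e_n\ \text{ if }m=2.
\]
In both cases $\dv Y(h)=0$ and $Y(\vartheta\bn)\cdot\bn=0$. Thus $Y(h)\cdot\bn=O(|x-z|^\alpha)$ on $\p\Omega$.

Let $\zeta$ be Lipschitz and supported in $B_{Cr}(z)$. Apply the divergence theorem to $\zeta Y(h)$ above the graph of $\psi+\eps$, and let $\eps\to0$ by dominated convergence. This gives
\[
\Big|\int_\Omega Y(\nabla u)\cdot\nabla\zeta\Big|\le Cr^\alpha\Big(\int_\Omega|\nabla\zeta|+\int_{\p\Omega}|\zeta|\Big)\le Cr^\alpha\int_\Omega|\nabla\zeta|.
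\]
For $\zeta(x)=\xi(y)$ we have $Y\cdot\nabla\zeta\,dx=(p_nY',\,Y_n-Y'\cdot p')\cdot\nabla\xi\,dy$. For $Y=Y(\nabla u)$ the vector on the right is $-A(p)$. This proves \eqref{weak} for Lipschitz $\xi$, and the general case follows by density.
\end{proof}

\begin{lem}\label{regular}
Under \eqref{fb}, $\psi$ is $C^{1,\alpha}$ near $0$.
\end{lem}

\begin{proof}
The values of $\nabla\varphi$ lie in a compact convex subset of $\{p_n>0\}$. By \eqref{mono}, $p\mapsto p-\eps A(p)$ is a strict contraction on this set for small $\eps$. Extending it by Kirszbraun's theorem, we may assume that $A$ is Lipschitz and strongly monotone on all of $\R^n$.

Let $\varphi_0$ solve $\dv A(\nabla\varphi_0)=0$ in $B_r^+$, with $\varphi_0=\varphi$ on the spherical part and the natural boundary condition on the flat part. Testing with $\varphi-\varphi_0$ and using \eqref{weak},
\begin{equation}\label{comp}
r^{-n}\int_{B_r^+}|\nabla(\varphi-\varphi_0)|^2\le Cr^{2\alpha}.
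\end{equation}
Write $e(\varphi,r)^2=\min_pr^{-n}\int_{B_r^+}|\nabla\varphi-p|^2$. Tangential difference quotients of $\varphi_0$ solve scalar uniformly elliptic equations in divergence form, with bounded measurable coefficients and zero conormal data. Even reflection, De Giorgi's theorem and Caccioppoli's inequality give $\gamma>0$ such that, for $j<n$ and $t\le1/4$,
\[
(tr)^{2-n}\int_{B_{tr}^+}|\nabla\p_j\varphi_0|^2\le Ct^{2\gamma}e(\varphi_0,r)^2.
\]
The equation bounds $|\p_n^2\varphi_0|$ by $C\sum_{j<n}|\nabla\p_j\varphi_0|$. Poincar\'e's inequality then yields
\begin{equation}\label{decay}
e(\varphi_0,tr)\le Ct^\gamma e(\varphi_0,r).
\end{equation}
By \eqref{comp}, \eqref{decay} and \eqref{iter}, $e(\varphi,r)\le Cr^\beta$ for some $\beta>0$, uniformly in the centre. By the trace and Poincar\'e inequalities, on every ball of radius $r$ the function $\psi$ is within $Cr^{1+\beta}$ of an affine function in quadratic mean. Campanato's criterion gives $\psi\in C^{1,\beta}$.

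Now $\bn$ is continuous. By the Poisson representation, $\nabla u$ and hence $\nabla\varphi$ are continuous up to the boundary. Repeat the comparison with the original smooth $A$ replaced by its affine approximation at the mean of $\nabla\varphi$ over $B_r^+$. This adds $o(1)e(\varphi,r)^2$ to the right side of \eqref{comp}. The comparison problem now has constant coefficients, so \eqref{decay} holds with $\gamma=1$. By \eqref{iter} we may take $\beta=\alpha$.
\end{proof}

\begin{thm}\label{lip}
Let $v,w\in H^1(\Omega)^n$ solve \eqref{tep}, and let $(A_1)$ or $(A_2)$ hold at $x_0\in\Gamma$. Suppose that $v$ is $C^\alpha$ on $\overline\Omega$ near $x_0$. If $\p\Omega$ is not $C^{1,\alpha}$ in any neighbourhood of $x_0$, then $v(x_0)=w(x_0)=0$.
\end{thm}

\begin{proof}
Near $x_0$, the right side of \eqref{main} is the sum of an $L^6$ function and a bounded density on $\p\Omega$. It lies in $W^{-1,p}$ for every $p<\infty$. Interior regularity gives $U\in W^{1,p}$ for all such $p$. In particular $U$ is $C^\alpha$ and $U(x_0)=0$.

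Suppose that $v(x_0)\ne0$. If $m=1$, take $g=-\eta v$ and $g_0=f$. If $m=2$, take $g=-\omega^2(qU+Vv)$. In both cases $g$ has a $C^\alpha$ extension to $\R^n$, and $g(x_0)\ne0$. The real or the imaginary part of $U$ then satisfies \eqref{fb}, and Lemma \ref{regular} gives a contradiction.
\end{proof}

\section{Unique recovery results for the inverse elastic problem}\label{s4}

In scattering problems $v$ is analytic across the boundary, and more can be said. For $j\ge2$ put $f_j=\sin(j\theta)/(j\sin\theta)$, so that $|f_j|<1$. Let $\Theta_1$ be the countable set of angles for which \eqref{exp} has a positive integer root. Let $\Theta_2$ be the set of angles for which
\begin{equation}\label{exc}
(\kappa^2+1)(1-f_j^2)=2\kappa\,|f_j\cos\theta-\cos j\theta|\qquad\text{for some }j\ge2.
\end{equation}
Since $\kappa>1$, this equation fails at $\pi/2$ and $3\pi/2$ for every $j$. Each $j$ therefore contributes finitely many angles. If $|\sin\theta|\ge\delta$, then $|f_j|\le1/(j\delta)$, and the equation fails for all large $j$. So $\Theta_2$ can accumulate only at $0$, $\pi$ and $2\pi$.

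The reduction to homogeneous polynomials in the next proof follows the idea of \cite{EH,KSS2}.

\begin{lem}\label{analytic}
Let $(v,w)$ solve \eqref{tep} near an edge point $x_0$ at which $(A_m)$ holds and $\theta\notin\Theta_m$. If $v$ extends to a solution of $(\cL+\omega^2)v=0$ in a ball about $x_0$, then $v=0$ in that ball.
\end{lem}

\begin{proof}
Suppose that $v\not\equiv0$. Choose $x\in I$ at which the order of vanishing $N$ of $v$ is least. All derivatives of order less than $N$ vanish on $I$. So the leading Taylor polynomial $p\neq0$ of $v$ at $x$ does not depend on $x_3$, and $\cL p=0$.

For every $\eps>0$, fields $F\in H^1(B_1)^n$ that vanish outside $D$ satisfy
\[
[F]_{1/2}\le\eps[F]_1+C_\eps\|\cL F\|_{H^{-1}(B_1)}.
\]
Otherwise Caccioppoli's inequality and compactness would give a nonzero solution of $\cL F=0$ in $B_1$ vanishing on an open set. Rescaling and using \eqref{main},
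\[
[U]_{x,r/2}\le(\eps+C_\eps r^2)[U]_{x,r}+C_\eps r^{N+m}.
\]
Taking $\eps$ small, we obtain $[U]_{x,r}\le Cr^{N+m}$.

Let $Q$ be a weak limit in $L^2(B_1)$ of $r^{-N-m}U(x+r\,\cdot)$. It vanishes outside $D$, and $\cL Q=cp\,\sigma_m$ with $c\ne0$. The corresponding Cauchy problem on either face is solved by a homogeneous polynomial in $(x_1,x_2)$ of degree $N+m$. By unique continuation, $Q$ equals both polynomials in $D_1$. Thus $Q$ is a nonzero singular function of $\cL^m$ of degree $N+m$. For $m=1$ this contradicts $\theta\notin\Theta_1$.

Let $m=2$. By Lemma \ref{rigid}, $j=N+1\ge2$. Taking real or imaginary parts, we may assume that $Q$ is real and $\cL Q=p\ne0$ in $W$. Write $W=\{\rho e^{it}:|t|<\theta/2\}$. Let $u$ be homogeneous of degree $-N-2$ with $\cL u=0$ in $\R^2\setminus\{0\}$. In Green's formula for $Q$ and $u$ on $W\cap\{1<\rho<2\}$, the sides contribute nothing, and the two arcs cancel by homogeneity. Hence
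\begin{equation}\label{orth}
\int_{-\theta/2}^{\theta/2}(p\cdot u)(e^{it})\,dt=0.
\end{equation}

If $n=3$, the third component of $p$ is harmonic. Test with $u=\rho^{-N-2}\cos((N+2)t)\,e_3$ and with its sine analogue. This multiplies the two coefficients of $p_3$ by $\frac12(1\pm f_j)\sin\theta\ne0$, so $p_3=0$.

Identify the remaining components with a complex function of $z=x_1+ix_2$. By Kolosov's formula,
\[
p=\kappa az^N-N\bar az\bar z^{N-1}+b\bar z^N,\qquad a,b\in\mathbb C.
\]
Insert into \eqref{orth} the solutions $c\bar z^{-N-2}$ and $\kappa cz^{-N-2}+(N+2)\bar cz\bar z^{-N-3}$, for $c=1$ and $c=i$. The real parts of $(a,b)$ then lie in the kernel of the following matrix with $\epsilon=1$, and the imaginary parts lie in its kernel with $\epsilon=-1$:
\[
\begin{pmatrix}
\kappa\sin\theta-\epsilon\sin(j-1)\theta& j^{-1}\sin j\theta\\
(\kappa^2+1-j^2)j^{-1}\sin j\theta+\epsilon\kappa\sin2\theta&\ \kappa\sin\theta+\epsilon\sin(j+1)\theta
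\end{pmatrix}.
\]
Its determinant is
\[
\sin^2\theta\,\big((\kappa^2+1)(1-f_j^2)-2\epsilon\kappa(f_j\cos\theta-\cos j\theta)\big),
\]
which is nonzero because $\theta\notin\Theta_2$. So $p=0$, a contradiction.
\end{proof}

\begin{thm}\label{scatter}
Let $u$ solve \eqref{scat} with $u^i\not\equiv0$, and let $(A_m)$ hold at $x_0\in\p\Omega$. The far-field pattern is nonzero in each of the following cases:
\begin{enumerate}
\item[(a)] $\p\Omega$ is not $C^{1,\alpha}$ in any neighbourhood of $x_0$, and $u^i(x_0)\ne0$;
\item[(b)] $x_0$ is an edge point of angle $\theta\notin\Theta_m$.
\end{enumerate}
\end{thm}

\begin{proof}
Otherwise $(u^i,u^-)$ solves \eqref{tep} with $\Gamma=\p\Omega$. This contradicts Theorem \ref{lip} in case (a) and Lemma \ref{analytic} in case (b).
\end{proof}

Part (a) applies to every pressure or shear plane wave at every frequency. It answers the question on Lipschitz domains in \cite{KSS2} when the moduli are constant and $u^i(x_0)\ne0$, and it does so in three dimensions as well as two.

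\begin{thm}\label{unique}
For $l=1,2$, let $\Omega_l$ be a convex polygon or polyhedron, and let $u_l$ solve \eqref{scat} for $(\Omega_l;q_l,\eta_l)$ and the same $u^i\not\equiv0$. Suppose that each vertex $x_0$ of $\Omega_l$ satisfies $(A_m)$ for some $m$, together with one of the following:
\begin{enumerate}
\item[(a)] the angle at $x_0$ (for $n=3$, the angle of some edge ending at $x_0$) is not in $\Theta_m$;
\item[(b)] $u_l^+(x)$ does not tend to $0$ as $x\to x_0$.
\end{enumerate}
If the two far-field patterns coincide, then $\Omega_1=\Omega_2$.
\end{thm}

\begin{proof}
If $\Omega_1\neq\Omega_2$, then after relabelling some vertex $x_0$ of $\Omega_2$ lies outside $\overline{\Omega_1}$. The complement of $\overline{\Omega_1}\cup\overline{\Omega_2}$ is connected, so $u_1=u_2$ there by Rellich's lemma. Hence $(v,w)=(u_1,u_2^-)$ solves \eqref{tep} for $\Omega_2$ near $x_0$, and $v$ is analytic in a ball about $x_0$.

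Theorem \ref{lip} gives $v(x_0)=0$, which excludes (b). In case (a), apply Lemma \ref{analytic} at $x_0$ if $n=2$, and at a nearby point of the given edge if $n=3$. By analyticity, $u_1=0$ outside $\Omega_1$. Then $u^i$ is entire and radiating, so $u^i=0$, a contradiction.
\end{proof}

By comparison, \cite[Theorem 4.1]{DLS} assumes that the total field vanishes nowhere, and that $\eta=0$ when $n=3$.

\end{document}
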